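\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}
\newenvironment{pfn}[1]{\noindent{\bf Proof of #1.}\enspace}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{\Large\bf Prescribed Scalar Curvature on $S^4_+$\\ by Direct Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\noindent{\bf Abstract.}
We give a short proof of the theorem of Chtioui and El Mehdi on conformal metrics with prescribed scalar curvature and minimal boundary on the four dimensional half sphere. Their hypotheses turn out to force the Euler functional to attain its infimum. The analysis of critical points at infinity can therefore be replaced by two explicit test functions and one application of the Sobolev inequality on $S^4$.\par}

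\section{Introduction}

Let $g$ be the round metric on $S^4_+=\{x\in\R^5:\ |x|=1,\ x_5>0\}$, and let $K$ be a positive function on $\ov{S^4_+}$. The metric $u^2g$ has scalar curvature $6K$ and minimal boundary exactly when
$$
(1)\qquad
\begin{cases}
L_gu:=-\Delta u+2u=Ku^3,\quad u>0 &\mbox{in } \ov{S^4_+},\\
\partial u/\partial\nu=0 &\mbox{on } \partial S^4_+,
\end{cases}
$$
where $\nu=-e_5$ is the outer normal. The exponent is critical, so the associated variational problem is not compact.

The three dimensional analogue of (1) was treated by blow up analysis by Li \cite{Li} and by Djadli, Malchiodi and Ould Ahmedou \cite{DMO}. In dimension four and higher, Ben Ayed, El Mehdi and Ould Ahmedou \cite{BEO1,BEO2} used Bahri's critical points at infinity \cite{B}; see \cite{AB} for later developments. Chtioui and El Mehdi \cite{CE} applied this theory to (1), and our purpose is to reprove their main result without it.

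We first recall their setting. Write $\bar x=(x_1,\dots,x_4,-x_5)$. The Neumann Green's function of $L_g$, normalized as in \cite{CE}, and its regular part $H$ are given by
$$
G(x,y)=\frac1{1-x\cdot y}+\frac1{1-\bar x\cdot y}=\frac1{1-x\cdot y}-H(x,y).
$$
In particular $H(a,a)=-1/(2a_5^2)$.\footnote{The equation written $\Delta H=0$ in \cite{CE} must be read as $L_gH=0$. The boundary condition forces $\partial H/\partial\nu<0$ on the whole equator, which is impossible for a harmonic function.} The assumptions on $K\in C^3(\ov{S^4_+})$ are the following.

\medskip\noindent
${\bf (A_1)}$ The critical points of $K$ are nondegenerate, $K$ has a unique absolute maximum point $y_0$, and $-\Delta K(y)/(3K(y))+4H(y,y)\ne0$ at each critical point $y$.

\smallskip\noindent
${\bf (A_2)}$ $\partial K/\partial\nu<0$ at each critical point of $K|_{\partial S^4_+}$.

\medskip\noindent
Let $\mathcal F^+$ be the set of critical points at which the quantity in $(A_1)$ is positive.

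\begin{thm}[{\cite[Theorem 1.1]{CE}}]\label{t:1}
Assume $(A_1)$ and $(A_2)$. Problem $(1)$ is solvable whenever $y_0\notin\mathcal F^+$.
\end{thm}

In \cite{CE} there is also a standing assumption on the stable and unstable manifolds of a pseudogradient of $K$. We need neither that assumption nor nondegeneracy, and the sign conditions matter at one point only. Set
$$
M=\max_{\ov{S^4_+}}K,\qquad m=\max_{\partial S^4_+}K.
$$

\begin{thm}\label{t:2}
Let $K\in C^2(\ov{S^4_+})$ be positive, and assume one of the following.
\begin{enumerate}
\item[(i)] $M\le 2m$, and $\dfrac{\partial K}{\partial\nu}(a)<0$ at some $a\in\partial S^4_+$ with $K(a)=m$.
\item[(ii)] $M\ge 2m$, and $\Delta K(a)+\dfrac{6M}{a_5^2}>0$ at some $a\in S^4_+$ with $K(a)=M$.
\end{enumerate}
Then $(1)$ has a solution which minimizes the Euler functional.
\end{thm}

Since $\|K-1\|_\infty\le1/3$ implies $M\le2m$, case (i) has the following consequence.

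\begin{cor}\label{c:3}
If $(A_2)$ holds and $\|K-1\|_\infty\le 1/3$, then $(1)$ is solvable.
\end{cor}

This is the existence assertion of \cite[Theorem 1.5]{CE}, with an explicit constant and without the topological hypothesis. The complementary Theorems 1.2--1.6 of \cite{CE}, which include information on Morse indices, are not otherwise treated here.

The proof of Theorem \ref{t:1} in \cite{CE}, the only one we know of, follows a flow line and argues by contradiction. It depends on the description of Palais--Smale sequences, on a reduction near sums of interior and boundary bubbles, and on the pseudogradient of \cite{BEO2}, which in turn uses that of \cite{BCCH}. None of these is used below. Apart from Rellich's theorem, we quote only the sharp Sobolev inequality on $S^4$, with its extremals, and standard elliptic theory.

The ideas we use instead are classical. Obtaining a minimizer from a strict inequality is Aubin's method \cite{A}, extended to Neumann problems by Cherrier \cite{C}; we use it in the form due to Brezis and Lieb \cite{BL}. The closest precedents are the works of Escobar and Schoen \cite{ES} and Hebey \cite{H} on symmetric curvature functions, where the images of a concentration point under the symmetries lower the energy, and the work of Chabrowski and Willem \cite{CW} on Euclidean Neumann problems, where the alternative between $M$ and $2m$ appears. The leading terms of our two test function estimates are already in \cite{BEO1,BEO2}. What we add is the observation that Theorem \ref{t:1} is a statement about minimizers, together with a short way of proving it. A single extension across the equator handles interior and boundary concentration at once, so that no concentration-compactness principle is needed. The test functions need no cut-off and are estimated by dominated convergence.

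Section 2 contains the variational setting and the classical facts, and Section 3 contains the proofs.

\section{Some Classical Facts}

Integrals with no indicated domain are taken over $S^4_+$. Put $S=32\pi^2/3$, and for $u\in H^1(S^4_+)\setminus\{0\}$ let
$$
\|u\|^2=\int\big(|\nabla u|^2+2u^2\big),\qquad
Q(u)=\frac{S\int Ku^4}{\|u\|^4},\qquad \Lambda=\sup Q<\infty .
$$
The Euler functional of \cite{CE} is $J=(S/Q)^{1/2}$, so minimizing $J$ means maximizing $Q$.

If $\Lambda$ is attained, then (1) has a solution. Indeed, since $Q(|u|)=Q(u)$, there is a nonnegative maximizer, and a multiple $u$ of it solves $L_gu=Ku^3$, $\partial u/\partial\nu=0$ weakly. After even reflection, $u$ solves the equation weakly on $S^4$, with $K$ Lipschitz. By the Brezis--Kato lemma \cite[Appendix B]{St}, an $H^1$ solution of $-\Delta u=Vu$ with $V\in L^2(S^4)$ lies in every $L^p$, $p<\infty$. We apply this with $V=Ku^2-2$. The $L^p$ and Schauder estimates then give $u\in C^{2}(S^4)$, and the strong maximum principle gives $u>0$.

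\begin{pro}[Sharp Sobolev inequality \cite{A}]\label{p:sob}
For every $w\in H^1(S^4)$,
$$
S\int_{S^4}w^4\le\Big(\int_{S^4}|\nabla w|^2+2w^2\Big)^2 .
$$
\end{pro}

For $a\in S^4$ and $\e>0$, equality holds for the standard bubble
$$
\delta(x)=\frac{2\sqrt2\,\e}{1-a\cdot x+\e^2(1+a\cdot x)},
\qquad\mbox{which satisfies}\quad L_g\delta=\delta^3\ \mbox{ on } S^4.
$$
We compute with it in the dilated stereographic coordinates
$$
x_\e(\xi)=\frac{(1-\e^2|\xi|^2)a+2\e\xi}{1+\e^2|\xi|^2},\qquad \xi\in a^\perp\cong\R^4 .
$$
Here $|x_\e(\xi)-a|\le2\e|\xi|$, and $x_\e(\xi)=a+2\e\xi+O(\e^2)$ for fixed $\xi$. The volume element is $(2\e)^4(1+\e^2|\xi|^2)^{-4}d\xi$, and
\begin{equation}\label{e:d}
\delta(x_\e(\xi))=\frac{\sqrt2\,(1+\e^2|\xi|^2)}{\e\,(1+|\xi|^2)} .
\end{equation}
Hence $\int_{S^4}\delta^4=S$ and, with $\Omega_\e=x_\e^{-1}(S^4_+)$,
\begin{equation}\label{e:cv}
\int f\delta^4=S\int_{\Omega_\e}f(x_\e(\xi))\,d\mu,
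\qquad d\mu=\frac{6\,d\xi}{\pi^2(1+|\xi|^2)^4}.
\end{equation}
The measure $\mu$ is rotation invariant and has total mass $1$, and $\int_{\R^4}|\xi|^2d\mu=2$.

\section{Proof of the Theorems}

The first lemma reduces the problem to finding one good test function.

\begin{lem}\label{l:1}
If $\Lambda>\max(M,2m)$, then $\Lambda$ is attained.
\end{lem}

\begin{pfn}{Lemma \ref{l:1}}
Fix $\beta$ with $\max(M,2m)<\beta<\Lambda$, and then $\eta>0$ such that $K\le\beta/2$ where $x_5\le\eta$. Let $\theta(x)=\frac\pi4\max(0,1-x_5/\eta)$ on $\ov{S^4_+}$. The function $\cos^4\theta+\sin^4\theta$ is at least $1/2$ everywhere and equals $1$ where $x_5\ge\eta$. Therefore
$$
K\le\beta(\cos^4\theta+\sin^4\theta).
$$
Given $v\in H^1(S^4_+)$, define $w$ on $S^4$ by
$$
w(x)=v(x)\cos\theta(x),\qquad w(\bar x)=v(x)\sin\theta(x)\qquad(x\in S^4_+).
$$
The two traces agree on the equator, where $\theta=\pi/4$, so $w\in H^1(S^4)$. We have the usual (IMS) localization identity
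$$
|\nabla(v\cos\theta)|^2+|\nabla(v\sin\theta)|^2=|\nabla v|^2+|\nabla\theta|^2v^2 .
$$
Proposition \ref{p:sob} thus gives
\begin{equation}\label{e:sob}
S\int Kv^4\le\beta S\int_{S^4}w^4\le\beta\Big(\|v\|^2+\int|\nabla\theta|^2v^2\Big)^2 .
\end{equation}

Now take $u_k$ with $\|u_k\|=1$, $Q(u_k)\to\Lambda$ and $u_k\rightharpoonup u$ in $H^1$. Put $v_k=u_k-u$ and $t=\|u\|^2\in[0,1]$. Then $\|v_k\|^2\to1-t$, and $v_k\to0$ in $L^3$ by Rellich's theorem. For $j=1,2,3$, the sequence $v_k^j$ is bounded in $L^{4/j}$ and tends to $0$ in $L^1$, so it tends to $0$ weakly in $L^{4/j}$. Expanding $(u+v_k)^4$, we get
$$
\int Ku_k^4=\int Ku^4+\int Kv_k^4+o(1).
$$
We bound the first term on the right by the definition of $\Lambda$ and the second by \eqref{e:sob}. In the limit,
$$
\Lambda\le\Lambda t^2+\beta(1-t)^2\le\Lambda t+\beta(1-t).
$$
Since $\beta<\Lambda$, this forces $t=1$. Hence $u_k\to u$ in $H^1$, and $Q(u)=\Lambda$.
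\end{pfn}

\begin{pfn}{Theorem \ref{t:2}}
By Lemma \ref{l:1} and Section 2, it suffices to show that $\Lambda>2m$ in case (i) and that $\Lambda>M$ in case (ii). Let $\delta$ be the bubble centered at the given point $a$, and let $\e\to0$.

\medskip\noindent
{\it Case (i).} Here $a_5=0$, so $\Omega_\e=\{\xi\cdot\nu<0\}$ and $\delta$ is even in $x_5$. Thus $\partial\delta/\partial\nu=0$ and $\|\delta\|^2=\int\delta^4=S/2$. On $\Omega_\e$, the quotient $\e^{-1}(K(x_\e(\xi))-m)$ is bounded in absolute value by $C|\xi|$ and tends to $2\nabla K(a)\cdot\xi$. Also $\nabla K(a)$ is normal to the boundary. By \eqref{e:cv} and dominated convergence,
$$
\frac1\e\int(K-m)\delta^4\longrightarrow
2S\,\frac{\partial K}{\partial\nu}(a)\int_{\{\xi\cdot\nu<0\}}\xi\cdot\nu\,d\mu>0 .
$$
So $\int K\delta^4>mS/2$ for small $\e$, that is, $Q(\delta)>2m$.

\medskip\noindent
{\it Case (ii).} Here $a_5>0$, so $\Omega_\e$ exhausts $\R^4$. Let $\bar\delta(x)=\delta(\bar x)$. Since $\bar a\notin\ov{S^4_+}$, we have $0<\bar\delta\le C\e$ on $S^4_+$. Consequently
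\begin{equation}\label{e:1}
\int\delta^4=S-\int\bar\delta^4=S+O(\e^4),\qquad
\int\bar\delta^3(\delta+\bar\delta)=O(\e^3).
\end{equation}
Using $\nabla K(a)=0$, formula \eqref{e:d} and $1-a\cdot\bar a=2a_5^2$, we find for each fixed $\xi$
$$
\frac{K(x_\e(\xi))-M}{\e^2}\to2\nabla^2K(a)(\xi,\xi),\qquad
\frac{1}{\e^2}\,\frac{\bar\delta}{\delta}(x_\e(\xi))\to\frac{1+|\xi|^2}{a_5^2}.
$$
On $\Omega_\e$, both quotients are bounded in absolute value by $C(1+|\xi|^2)$, which is $\mu$-integrable. So \eqref{e:cv} and dominated convergence give, for $f=1$ and for $f=K$,
\begin{equation}\label{e:2}
\frac1{\e^2}\int(K-M)\delta^4\to S\,\Delta K(a),\qquad
\frac1{\e^2}\int f\delta^3\bar\delta\to\frac{3Sf(a)}{a_5^2}.
\end{equation}
The function $u=\delta+\bar\delta$ is even in $x_5$, so $\partial u/\partial\nu=0$, and $L_gu=\delta^3+\bar\delta^3$. By \eqref{e:1} and \eqref{e:2},
\begin{align*}
\|u\|^2&=\int(\delta^3+\bar\delta^3)(\delta+\bar\delta)
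=S\Big(1+\frac{3\e^2}{a_5^2}\Big)+o(\e^2),\\
\int Ku^4&\ge\int K(\delta^4+4\delta^3\bar\delta)
=S\Big(M+\e^2\Delta K(a)+\frac{12M\e^2}{a_5^2}\Big)+o(\e^2).
\end{align*}
Therefore
$$
Q(u)\ge M+\e^2\Big(\Delta K(a)+\frac{6M}{a_5^2}\Big)+o(\e^2),
$$
which exceeds $M$ for small $\e$.
\end{pfn}

\begin{pfn}{Theorem \ref{t:1}}
If $M\le2m$, then by $(A_2)$ condition (i) holds at any maximum point of $K|_{\partial S^4_+}$. If $M>2m$, then $y_0$ is an interior point, and $(A_1)$ together with $y_0\notin\mathcal F^+$ gives, for $a=y_0$,
$$
0>\frac{-\Delta K(a)}{3M}+4H(a,a)=-\frac1{3M}\Big(\Delta K(a)+\frac{6M}{a_5^2}\Big).
$$
This is condition (ii). In both cases Theorem \ref{t:2} provides a solution of (1).
\end{pfn}

\end{document}
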